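\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\TV}{\mathrm{TV}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Sensitivity of mixing times via a reflected random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Ding and Peres that mixing
times of bounded-degree graphs are not robust. Our graphs are planar, have $n$
vertices and maximal degree $4$, and doubling some of their conductances
reduces the total variation mixing time by the optimal factor, of order
$\log n$.
\end{abstract}

\section{Introduction}

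Let $G=(V,E)$ be a finite connected graph whose edges carry conductances
$c_{x,y}>0$, equal to $1$ unless we say otherwise, and write
$c(x)=\sum_{y\sim x}c_{x,y}$. The lazy random walk $(S_t)$ on $G$ has
transition probabilities $P(x,x)=1/2$ and $P(x,y)=c_{x,y}/(2c(x))$ for
$y\sim x$. It is reversible, with stationary measure $\pi(x)$ proportional to
$c(x)$. Its mixing time is
$$\tmix(G)=\min\Big\{t:\ \max_{x\in V}\|P^t(x,\cdot)-\pi\|_{\TV}\leq \tfrac14\Big\},$$
where $\|\mu-\nu\|_{\TV}=\frac12\sum_x|\mu(x)-\nu(x)|$.

A family of graphs is called {\bf robust} if changing the conductances by
bounded factors can change the mixing times only by bounded factors. Ding and
Peres \cite{DP13} showed that this may fail when the degrees are bounded: they
found graphs with $n$ vertices and degrees at most $10$ in which doubling some
conductances changes the mixing time by a factor of at least
$c\log n/\log\log n$. We prove the following stronger form of their theorem.

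\begin{theorem}\label{thm-main}
There are absolute constants $c,C>0$ such that for every large $n$ there is a
planar graph $G_n$ with exactly $n$ vertices and maximal degree $4$, and a
network $\tilde G_n$ obtained from it by doubling some of the conductances,
with
$$\tmix(G_n)\geq c\,n\log^2 n\qquad\text{and}\qquad
\tmix(\tilde G_n)\leq C\,n\log n\,.$$
In particular, the ratio of the mixing times is at least $(c/C)\log n$, and the
family $\{G_n\}$ is not robust.
\end{theorem}

As observed in \cite{DP13}, no ratio of larger order is possible, because the
inverse spectral gap is robust and determines the mixing time of such a network
up to a factor $O(\log n)$. The order $\log n$ was first attained by Hermon and
Peres \cite[Theorem 3]{HP18}, who also simplified the original example. The
examples of both papers exploit the instability of harmonic measure on a tree,
an idea going back to T.~Lyons \cite{Lyons87} and Benjamini
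\cite{Benjamini91}, and both place most of the stationary measure on an
expander.

What is new here is the construction, whose analysis comes down to the sign of
the drift of a walk on $\{0,1,2,\dots\}$ reflected at $0$. It needs no
expanders, no concentration estimates and no decomposition into scales. Our
mixing times are nearly linear in $n$, whereas those in \cite{DP13,HP18} are
polylogarithmic. In return the graphs are planar, which to our knowledge is not
the case for any earlier example. By contrast, trees are robust \cite{PS15},
and so are bounded-degree graphs roughly isometric to trees \cite{AR18}. For
sensitivity of the $L_\infty$ mixing time see Hermon \cite{Hermon18}, and for
Cayley graphs of unbounded degree see Hermon and Kozma \cite{HK24}.

\section{Constructions and proofs}

From \cite{DP13} we keep the plan of delaying the walk in traps on its way to a
set that carries most of the stationary measure. We put the traps along the
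\emph{boundary} of a triangular piece of the square lattice, which the walk
must cross in about $\log n$ moves. Before the perturbation the walk drifts
towards this boundary, and so falls into order $\log n$ traps. Afterwards it
drifts away, and meets $O(1)$ traps on average wherever it starts. To obtain
these drifts with unit conductances we replace edges by paths, a device used in
\cite{LS11,HP18,Hermon18,HK24}. The traps are pendant binary trees of varying
sizes, like those used in \cite{PScut} for a different purpose.

\medskip
\noindent{\bf Main construction.}
Let $n$ be large, let $K$ be the largest integer with $K6^K\leq\sqrt n$, and
put $r_i=K6^{K-i}$. Thus $K$ is of order $\log n$, and $r_i\leq \sqrt n$ for
$0\leq i\leq K$. The \emph{junctions} are the points $(i,j)\in\mathbb Z^2$ with
$0\leq j\leq i\leq K$ and $i+j$ even. We call $j$ the \emph{height} of $(i,j)$.
Let $o=(0,0)$ and $z=(K,K)$, and let $Z$ be the set of junctions with $i=K$. By
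the \emph{binary tree with $m$ edges} we mean the tree on $\{1,\dots,m+1\}$,
rooted at $1$, in which the parent of $k\geq2$ is $\lfloor k/2\rfloor$. The
graph $G=G_n$ is built in three steps (see Figure~\ref{fig}).
\begin{enumerate}
\item Join each junction $(i,j)\notin Z$ to $(i+1,j+1)$ by a \emph{rising path}
of length $r_i/2$ and, if $j\geq1$, to $(i+1,j-1)$ by a \emph{falling path} of
length $r_i/3$. Join consecutive junctions of $Z$ by single edges.
\item At each junction $(i,0)\notin Z$, root a binary tree with
$m_i=\lceil nK/r_i\rceil$ edges.
\item At $z$, root a binary tree $A$ whose size brings the total number of
vertices to $n$.
\end{enumerate}
The network $\tilde G=\tilde G_n$ is obtained by giving conductance $2$ to all
the edges of the rising paths.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.7]
\foreach \i/\j in {0/0,1/1,2/0,2/2,3/1,3/3,4/0,4/2,4/4}
  {\draw[line width=1.6pt] (\i,\j) -- ++(1,1);}
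\foreach \i/\j in {1/1,2/2,3/1,3/3,4/2,4/4}
  {\draw (\i,\j) -- ++(1,-1);}
\draw[dashed] (5,1) -- (5,5);
\draw[fill=gray!30] (0,0) -- (-0.2,-0.35) -- (0.2,-0.35) -- cycle;
\draw[fill=gray!30] (2,0) -- (1.65,-0.6) -- (2.35,-0.6) -- cycle;
\draw[fill=gray!30] (4,0) -- (3.4,-1) -- (4.6,-1) -- cycle;
\draw[fill=gray!30] (5,5) -- (7.4,6) -- (7.4,4) -- cycle;
\foreach \i/\j in {0/0,1/1,2/0,2/2,3/1,3/3,4/0,4/2,4/4,5/1,5/3,5/5}
  {\fill (\i,\j) circle (3pt);}
\node[above left] at (0,0) {$o$};
\node[above left] at (5,5) {$z$};
\node[right] at (5,2) {$Z$};
\node at (6.7,5) {$A$};
\end{tikzpicture}
\caption{The graph for $K=5$. Thick lines are rising paths, thin lines are
falling paths, dashed lines are single edges and triangles are binary trees.
From one column to the next, the paths become six times shorter.}
\label{fig}
\end{figure}

The first step uses $O(K^2\sqrt n)=o(n)$ edges, and the second uses at most
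$\sum_{i<K}\lceil n6^{i-K}\rceil\leq n/5+K$. For large $n$ the graph therefore
has at most $n/4$ edges and at most $n/4$ vertices before the third step. Hence
$A$ has at least $3n/4$ edges, $|E|\leq 2n$, and $\pi(A)\geq 1/2$ in $G$.
Clearly $G$ is planar and has maximal degree $4$.

\medskip
Write $\tau_U=\min\{t\geq0:S_t\in U\}$. We use two textbook facts about
networks \cite[Chapter 2]{LP16}, stated here for the lazy walk. First, if a
unit current flows from $v$ to a grounded set $U$ and $\varphi$ is the
resulting voltage, then the walk from $v$ spends expected time
$2c(x)\varphi(x)$ at $x$ before $\tau_U$. Summing over $x$ gives
\begin{equation}\label{eq-voltage}
\E_v\tau_U=2\sum_{\{x,y\}\in E}c_{x,y}\big(\varphi(x)+\varphi(y)\big)\,.
\end{equation}
Second, the commute time identity says that
$\E_x\tau_y+\E_y\tau_x=4R_{\mathrm{eff}}(x,y)\sum_{e\in E}c_e$. In $\tilde G$
the effective resistance $R_{\mathrm{eff}}$ is at most the graph distance $d$,
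and $\sum_e c_e\leq4n$, so
\begin{equation}\label{eq-commute}
\E_x\tau_y\leq 16\,n\,d(x,y)\,.
\end{equation}

Start the walk at a junction and record the junctions $Y_0,Y_1,\dots,Y_\sigma$
that it visits, ignoring immediate repetitions and stopping on arrival in $Z$.
This is a finite Markov chain absorbed in $Z$, so $\E\sigma<\infty$. The height
$J_k$ of $Y_k$ changes by $\pm1$ at each move, and from $0$ it always goes to
$1$. Let $N$ be the number of $k<\sigma$ with $J_k=0$.

\begin{lemma}\label{lem-junctions}
From a junction outside $Z$ of positive height, the next move increases the
height with probability at most $3/7$ in $G$, and at least $12/23$ in
$\tilde G$. Moreover, in both networks and for every starting junction,
\begin{equation}\label{eq-time}
\tfrac49\, nK\,\E N\ \leq\ \E\tau_Z\ \leq\ 4nK\,\E N+4n\,\E\sigma\,.
\end{equation}
\end{lemma}

\begin{proof}
Fix a junction $v=(i,j)\notin Z$. A path of length $\ell$ whose edges have
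conductance $w$ has effective conductance $w/\ell$, and the move from $v$ uses
each path at $v$ with probability proportional to this quantity. Put $\alpha=2$
in $G$ and $\alpha=4$ in $\tilde G$. Multiplied by $r_i$, the effective
conductances of the paths at $v$ are as follows.
$$\begin{array}{l|cccc}
\text{path to} & (i+1,j+1) & (i-1,j+1) & (i+1,j-1) & (i-1,j-1)\\ \hline
r_i\,w/\ell & \alpha & 1/2 & 3 & \alpha/6\\
\text{present} & \text{always} & \text{if } j<i & \text{if } j\geq1 & \text{if } j\geq1
\end{array}$$
For $j\geq1$ the odds of going up rather than down are thus at most
$\frac52:\frac{10}3=3:4$ in $G$, and at least $4:\frac{11}3=12:11$ in
$\tilde G$. This is the first claim.

Let $\kappa$ be the sum of the effective conductances of the paths at $v$. By
the table, $2\leq r_i\kappa\leq 9$. Ground the other junctions and send a unit
current from $v$. The voltage equals $1/\kappa$ at $v$ and on the tree rooted
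there, if there is one, and it falls linearly to $0$ along each path at $v$. By
\eqref{eq-voltage}, the expected duration of the move from $v$ is
$$h(v)=\frac2\kappa\Big(2m_i\mathbf 1_{\{j=0\}}+\sum w\ell\Big),$$
where the sum is over the at most four paths at $v$. Since $w\ell\leq\sqrt n$,
$r_i\leq\sqrt n$ and $nK\leq m_ir_i\leq 2nK$, we get
$$\tfrac49\,nK\mathbf 1_{\{j=0\}}\leq h(v)\leq 4nK\mathbf 1_{\{j=0\}}+4n\,.$$
The strong Markov property gives $\E\tau_Z=\E\sum_{k<\sigma}h(Y_k)$, and
\eqref{eq-time} follows.
\end{proof}

The next lemma is of a standard kind (see \cite{Aldous82,PS15} and
\cite[Chapter 10]{LPW09}); we prove it for completeness.

\begin{lemma}\label{lem-hit}
In any connected network with at least two vertices, for every vertex $z$ and
every set $A$ with $\pi(A)\geq1/2$,
$$\tfrac14\max_x\E_x\tau_A\ \leq\ \tmix\ \leq\ 2\big\lceil 9\max_x\E_x\tau_z\big\rceil\,.$$
\end{lemma}

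\begin{proof}
From any vertex, the walk is in $A$ after $\tmix$ steps with probability at
least $1/4$. Repeated trials give the first inequality.

Let $t=\lceil 9\max_x\E_x\tau_z\rceil$. The eigenvalues of the lazy reversible
kernel $P$ lie in $[0,1]$, so $P^s(z,z)$ is non-increasing in $s$. By
stationarity and Markov's inequality,
$$\pi(z)=\sum_{s=0}^{2t}\P_\pi(\tau_z=s)P^{2t-s}(z,z)
\geq\P_\pi(\tau_z\leq2t)P^{2t}(z,z)\geq\tfrac{17}{18}P^{2t}(z,z)\,.$$
By Cauchy--Schwarz and reversibility,
$4\|P^t(z,\cdot)-\pi\|_{\TV}^2\leq P^{2t}(z,z)/\pi(z)-1\leq1/17$. So the walk
from $z$ is within $1/8$ of $\pi$ at time $t$, and hence at all later times.
Conditioning on $\tau_z$, we find for every $x$ that
$\|P^{2t}(x,\cdot)-\pi\|_{\TV}\leq\P_x(\tau_z>t)+\frac18\leq\frac19+\frac18<\frac14$.
\end{proof}

\begin{lemma}\label{lem-slow}
We have $\tmix(G)\geq nK^2/72$.
\end{lemma}

\begin{proof}
Start at $o$, so that $J_0=0$ and $\sigma\geq K$. The drift of the height is $1$
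at height $0$, and by Lemma~\ref{lem-junctions} it is at most $-1/7$ elsewhere.
Summing the drifts up to time $\sigma$,
$$0\leq\E_oJ_\sigma\leq\E_oN-\tfrac17\E_o(\sigma-N)\,,$$
whence $\E_oN\geq K/8$. The walk cannot enter $A$ before it hits $Z$, so
\eqref{eq-time} yields $\E_o\tau_A\geq nK^2/18$. Now apply
Lemma~\ref{lem-hit}.
\end{proof}

\begin{lemma}\label{lem-fast}
We have $\tmix(\tilde G)=O(n\log n)$.
\end{lemma}

\begin{proof}
First start at any junction. By Lemma~\ref{lem-junctions}, the height has drift
at least $1/23$ until time $\sigma$. It stays in $[0,K]$, so
$\E\sigma\leq23K$. By the same lemma, $(11/12)^{J_k}$ is a supermartingale up
to the first time that $J_k=0$ or $k=\sigma$. Each time the height leaves $0$,
it therefore returns with probability at most $11/12$, and $\E N\leq12$. Thus
\eqref{eq-time} gives $\E\tau_Z\leq140\,nK$.

Now start at an arbitrary vertex. From inside a path, which has length at most
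$\sqrt n$ and constant conductance, the walk reaches a junction in expected
time at most $n$. From inside a tree, which has depth at most $\log_2n$, it
does so in expected time $O(n\log n)$ by \eqref{eq-commute}. It then reaches
$Z$ in expected time $O(nK)$. Finally, every vertex of $Z$ is within distance
$K$ of $z$, so by \eqref{eq-commute} it reaches $z$ in a further expected time
$O(nK)$. Hence $\max_x\E_x\tau_z=O(n\log n)$, and Lemma~\ref{lem-hit} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Since $K$ is of order $\log n$, the two bounds are those of
Lemmas~\ref{lem-slow} and~\ref{lem-fast}.
\end{proof}

As in \cite{HP18}, doubling may be replaced by multiplication by
$1+\varepsilon$ for any fixed $\varepsilon>0$. Choose positive integers
$a<b<(1+\varepsilon)a$ and a multiple $\lambda\geq6$ of $ab$ with
$(1+\varepsilon)a(1-1/\lambda)>b$. Use $r_i=K\lambda^{K-i}$, with $K$ maximal
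subject to $r_0\leq\sqrt n$, and give the rising and falling paths lengths
$r_i/a$ and $r_i/b$. The odds of going up are then at most
$(a+b/\lambda)/(b+a/\lambda)<1$ before the perturbation, and at least
$(1+\varepsilon)a/(b+(1+\varepsilon)a/\lambda)>1$ after it. The rest of the
proof changes only in its constants.

\end{document}
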